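\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\textup{OPT}}
\newcommand{\ALG}{\textup{ALG}}

\title{Optimal Bounds for Non-Clairvoyant Subadditive Joint Replenishment and Universal Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the subadditive joint replenishment problem (JRP), requests of $n$ types arrive over time and accrue delay until they are served. The cost of a service is a monotone subadditive function of the types it contains. The best competitive ratio known for non-clairvoyant algorithms is $O(\sqrt{n\log n})$, due to Touitou and to Ezra, Leonardi, Paw{\l}owski, Russo and Umboh, against a lower bound of $\Omega(\sqrt n)$.

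We close this gap. We show that every monotone subadditive function is $2\sqrt n$-approximated by a \emph{disjoint} function, which answers the main open question of Ezra et al.\ and gives a deterministic $(2\sqrt n+1)$-competitive algorithm. The construction takes polynomial time for set cover and for submodular functions. In particular, it gives stretch $2\sqrt n$ for weighted Universal Set Cover, improving the $O(\sqrt{n\log n})$ bound of Jia et al.\ to the optimal order. With a second construction and a matching lower bound, we then determine the leading constant: the optimal deterministic competitive ratio of non-clairvoyant subadditive JRP is $(1+o(1))\sqrt{2n}$.
\end{abstract}

\section{Introduction}

In an online problem with delay, an algorithm may postpone requests in order to serve them together, and it pays for the time they wait. The Joint Replenishment Problem (JRP) and its relatives are the standard examples. They include TCP Acknowledgement~\cite{DGS01}, Multi-Level Aggregation (MLA), Set Cover with Delay~\cite{ACKT20} and network design with delay~\cite{AT20}. In each of them, the cost of serving a batch is a monotone subadditive function of the request types in the batch. The problem with an arbitrary such function on $n$ types is called \emph{Subadditive JRP}.

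The achievable competitive ratio depends on what the algorithm knows. A \emph{clairvoyant} algorithm learns the whole delay function of a request when it arrives, and can be $O(\log n)$-competitive~\cite{AT20}. A \emph{non-clairvoyant} algorithm sees only the delay accrued so far. For such algorithms, a construction of Azar et al.~\cite{AGGP21} gives a lower bound of $\Omega(\sqrt n)$, which Le, Umboh and Xie~\cite{LUX23} extended to randomized algorithms.

The first general non-clairvoyant algorithm, due to Touitou~\cite{Tou23}, is $O(\sqrt{n\log n})$-competitive. Ezra, Leonardi, Paw{\l}owski, Russo and Umboh~\cite{ELPRU} obtained the same ratio by a reduction to the Universal Set Cover problem of Jia et al.~\cite{JLNRS05}. The ratio $O(\sqrt n)$ was reached for JRP~\cite{LUX23}, and for MLA and weighted symmetric functions~\cite{ELPRU}. Ezra et al.\ also proved that the factor $\sqrt{\log n}$ cannot be removed from the analysis of either Touitou's algorithm or that of Jia et al. To our knowledge, $O(\sqrt{n\log n})$ has remained the best bound for general service functions.

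\subsection{Our Results}

We remove the logarithmic factor for all service functions, and we determine the optimal deterministic ratio up to lower-order terms.

\subsubsection{An $O(\sqrt n)$ Bound for Subadditive JRP}

\paragraph{Subadditive JRP.}
The algorithm is given a set $U$ of $n$ types and a \emph{service function} $f:2^U\to\mathbb R_{\ge0}$. This function is monotone, has $f(\emptyset)=0$, and satisfies $f(A\cup B)\le f(A)+f(B)$ for all $A,B\subseteq U$. We write $f(e)$ for $f(\{e\})$. Finitely many requests arrive online. A request $q$ has a type, an arrival time $a_q$, and a continuous non-decreasing delay function $d_q$ with $d_q(a_q)=0$ and $d_q(t)\to\infty$.\footnote{The last condition ensures that a rule based on delay thresholds serves every request. If delays may stay bounded and the end of the input is announced, one final service of all pending requests adds at most $1$ to our ratios.} Serving a batch of pending requests whose set of types is $S$ costs $f(S)$, and a request $q$ served at time $t$ costs a further $d_q(t)$. The objective is the total cost. Our upper bounds also hold for deadlines (Remark~\ref{rem:deadlines}).

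\paragraph{Disjoint service functions.}
Following~\cite{ELPRU}, a partition $P_1,\dots,P_k$ of $U$ with costs $c_1,\dots,c_k$ defines the \emph{disjoint} function
\[
g(S)=\sum_{i:\,P_i\cap S\neq\emptyset}c_i .
\]
It \emph{$\alpha$-approximates} $f$ if $f(S)\le g(S)\le\alpha f(S)$ for all $S\subseteq U$. By monotonicity and subadditivity, the first inequality holds whenever $c_i\ge f(P_i)$ for all $i$. Ezra et al.\ showed that an $\alpha$-approximation yields a $2\alpha$-competitive algorithm. Their main open question is whether $\alpha=o(\sqrt{n\log n})$ is always possible. We answer it with a bound of the optimal order.

\begin{theorem}\label{thm:disjoint}
Every service function on $n$ types is $2\sqrt n$-approximated by a disjoint function. Moreover, Non-Clairvoyant Subadditive JRP has a deterministic $(2\sqrt n+1)$-competitive algorithm.
\end{theorem}

The construction runs the ordinary greedy algorithm for set cover and reads its output as a schedule, in which each set takes time equal to its cost. A type is \emph{late} if it is covered after time $\sqrt n\,f(e)$. Late types become singleton parts, and the other types stay in their greedy sets. The greedy sets that meet $S$ in a type that is not late are all finished by time $\sqrt n\,f(S)$. The late types of $S$ are cheap in total, because the covering times of the types of $S$ sum to at most $nf(S)$.

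\paragraph{Universal Set Cover (USC).}
Here we are given a collection of weighted sets covering a universe of $n$ elements, and must assign to each element, in advance, a set containing it. The \emph{stretch} is the largest ratio, over subsets $X$ of the universe, between the total cost of the distinct sets assigned to $X$ and the cost of an optimal cover of $X$. Jia et al.~\cite{JLNRS05} proved an upper bound of $O(\sqrt{n\log n})$ and a lower bound of $\Omega(\sqrt n)$, and matched the latter when all costs are equal. We match it for arbitrary costs.

\begin{theorem}\label{thm:usc}
For every instance of weighted USC, an assignment of stretch at most $2\sqrt n$ can be found in polynomial time.
\end{theorem}

\subsubsection{The Leading Constant}

Our second construction gives a sharper online bound.

\begin{theorem}\label{thm:sharp}
For $n\ge2$, Non-Clairvoyant Subadditive JRP has a deterministic algorithm with competitive ratio $\sqrt{2n}+O\big((n\log n)^{1/3}\big)$.
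\end{theorem}

The proof uses an ordered partition that minimizes a logarithmic potential. Its disjoint function is within a factor $(1+o(1))\sqrt{2n}$ of $f$ on every set of size $o(n/\log n)$. To deal with larger sets, the online algorithm occasionally serves a few large blocks of types in advance. We analyze this through an extension of the Reduction Lemma of~\cite{ELPRU}.

\subsubsection{Running Time of the Algorithms}

The construction behind Theorem~\ref{thm:disjoint} only has to find sets of minimum cost per type, and approximate minimizers suffice. This gives efficient algorithms for a class that contains both special cases treated in~\cite{ELPRU}.

\begin{theorem}\label{thm:efficient}
The disjoint function and the online algorithm of Theorem~\ref{thm:disjoint} can be computed in polynomial time in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is the optimal cover cost in an explicitly given weighted set system;
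\item[(b)] $f$ is submodular and is given by a value oracle (this includes MLA);
\item[(c)] $f(S)$ is a monotone subadditive function of the total weight of $S$, with the weights given explicitly and the function given by a value oracle.
\end{enumerate}
\end{theorem}

For general $f$, our constructions take exponential time. We make no efficiency claim for Theorem~\ref{thm:sharp}.

\subsubsection{Lower Bounds}

The order $\sqrt n$ is optimal even for randomized algorithms~\cite{LUX23}. For deterministic algorithms, we show that the constant in Theorem~\ref{thm:sharp} is optimal as well.

\begin{theorem}\label{thm:lower}
For every $n$ there are a service function $f$ on $n$ types and an integer $k>\sqrt{2n}-3/2$ such that no deterministic non-clairvoyant algorithm for $f$ has competitive ratio below $k$, and no disjoint function approximates $f$ within a factor below $k$.
\end{theorem}

\subsection{Future Directions}

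We do not determine the leading constant for approximation by disjoint functions, or for USC. Our results place it between $\sqrt2$ and $2$. We also leave open the leading constant for randomized online algorithms.

\subsection{Further Related Work}

\paragraph{Origins of the techniques.}
The use of disjoint functions comes from~\cite{ELPRU}, and the rule of serving when accrued delay reaches a threshold comes from~\cite{DGS01}. Spending a budget to serve requests in advance is central to~\cite{LUX23,Tou23}. The greedy rule is Chv\'atal's~\cite{Chv79}, and studying it through covering times goes back to work on min-sum set cover~\cite{FLT04}. Grandoni et al.~\cite{GGLMSS13} also mix greedy sets with cheapest sets for single elements, under a different rule and for a stochastic version of USC. Our potential is a sum of logarithms, as in proportional fairness~\cite{Kel97}. Our adversary follows the pattern of~\cite{AGGP21,LUX23}, with a different service function.

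\paragraph{Approximating set functions.}
Goemans et al.~\cite{GHIM09} approximate a monotone submodular function on all sets within a factor $O(\sqrt n\log n)$, using polynomially many value queries. Theorem~\ref{thm:efficient}(b) improves this factor to $2\sqrt n$. The corresponding lower bound is $\Omega(\sqrt{n/\log n})$~\cite{SF11}. Subadditive functions have $\tilde O(\sqrt n)$-approximate representations of polynomial size~\cite{BDFKNR12,CD17}. Theorem~\ref{thm:disjoint} gives one that consists of a partition and at most $n$ costs, with no logarithmic loss.

\section{Subadditive Joint Replenishment}\label{sec:jrp}

This section proves the extended Reduction Lemma, followed by Theorems~\ref{thm:disjoint}, \ref{thm:usc} and~\ref{thm:efficient}.

Throughout, we assume that $f(e)>0$ for every $e\in U$. This loses no generality. Deleting a type of cost zero from a set does not change the value of $f$, so such a type can be made a singleton part of cost zero and served on arrival.

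\subsection{Reduction Lemma with Blocks}

The lemma below allows a list of \emph{blocks} in addition to the partition. Types that lie in a block no more expensive than $S$ are exempt from the approximation requirement for $S$. With no blocks, the lemma improves the ratio $2\alpha$ of~\cite{ELPRU} to $\alpha+1$.

\begin{lemma}[Reduction Lemma with blocks]\label{lem:reduction}
Let $g$ be a disjoint function with non-empty parts $P_1,\dots,P_k$ and costs $c_i\ge f(P_i)$. Let $B_1,\dots,B_r$ be non-empty subsets of $U$, where $r\ge0$, and define
\[
H(S)=\bigcup_{j:\,f(B_j)\le f(S)}B_j .
\]
Suppose that $\alpha>0$ and that $g(S\setminus H(S))\le\alpha f(S)$ for every $S\subseteq U$. Then there is a deterministic non-clairvoyant algorithm for $f$ with competitive ratio $1+(\sqrt\alpha+\sqrt r)^2$.
\end{lemma}

\begin{proof}
Let $K=\sqrt{\alpha r}$ and $\beta=\alpha+K$. The algorithm keeps a counter for each part and for each block, all initially zero.
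\begin{itemize}
\item The counter of $P_i$ records the delay accrued by pending requests with types in $P_i$. Its threshold is $c_i/\beta$.
\item The counter of $B_j$ records the delay accrued by \emph{all} pending requests. Its threshold is $Kf(B_j)/\beta$.
\end{itemize}
When a counter reaches its threshold, it \emph{fires}: the algorithm serves all pending requests with types in the corresponding set and resets that counter to zero. No other counter is changed. A request with type in $P_i$ accrues delay at most $c_i/\beta$, so every request is served and the total delay $D$ of the algorithm is finite.

We first bound the service cost in terms of $D$. A firing of $P_i$ costs at most $\beta$ times its threshold. Each unit of delay is recorded by exactly one part, so these firings cost at most $\beta D$ in total. If $r\ge1$, a firing of $B_j$ costs at most $\beta/K$ times its threshold. The firings of all blocks therefore cost at most $r\beta D/K=(K+r)D$. Hence, for every $r\geq 0$,
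\[
\ALG\le(1+\beta+K+r)D=\big(1+(\sqrt\alpha+\sqrt r)^2\big)D .
\]

It remains to show that $D\le\OPT$. Fix any feasible solution and one of its services. Suppose this service takes place at time $t$ and serves a set $Q$ of requests whose set of types is $S$. The delay that the algorithm accrues on $Q$ up to time $t$ is at most $\sum_{q\in Q}d_q(t)$, which is the delay that the fixed solution pays for $Q$. All requests of $Q$ have arrived by time $t$. We split the delay that the algorithm accrues on them after $t$ into two terms.

First take the requests of $Q$ with types in $H(S)$. Each such type lies in a block whose threshold is at most $Kf(S)/\beta$. By the time the algorithm's total delay has grown by $Kf(S)/\beta$ from its value at $t$, every such block has fired. So these requests together accrue at most $Kf(S)/\beta$ after $t$.

Now take the remaining requests of $Q$. Those with types in $P_i$ accrue at most $c_i/\beta$ in total after $t$, since they are all served by the next firing of $P_i$. Summing over the parts that meet $S\setminus H(S)$ gives at most $g(S\setminus H(S))/\beta\le\alpha f(S)/\beta$.

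The two terms add up to at most $(K+\alpha)f(S)/\beta=f(S)$. Thus the algorithm's delay on $Q$ is at most the delay plus the service cost that the fixed solution pays for $Q$. Summing over its services completes the proof.
\end{proof}

\begin{remark}\label{rem:deadlines}
In the deadline version, when the deadline of a pending request expires, the algorithm pauses the clock and raises a virtual delay for that request until it is served. A feasible solution serves each request before the pause at its deadline, so it incurs no virtual delay. The proof then applies unchanged.
\end{remark}

\subsection{Greedy Partitioning Algorithm}

We state the construction for an approximate oracle, since the proof is the same.

\begin{definition}
Let $\gamma\ge1$. A \emph{$\gamma$-density oracle} receives a non-empty set $W\subseteq U$. It returns a non-empty set $Q\subseteq W$ and a number $c\ge f(Q)$ such that $c/|Q|\le\gamma f(X)/|X|$ for every non-empty $X\subseteq W$.
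\end{definition}

\begin{algorithm}[ht]
\caption{Greedy Partitioning Algorithm}\label{alg:greedy}
\textbf{Input}: a $\gamma$-density oracle and the values $f(e)$ for $e\in U$\\
\textbf{Output}: a disjoint function $g$
\begin{algorithmic}[1]
\STATE $W_1:=U$, $b_0:=0$, $i:=1$
\WHILE{$W_i\ne\emptyset$}
\STATE let $(Q_i,c_i)$ be the answer of the oracle on $W_i$
\STATE $b_i:=b_{i-1}+c_i$, and $b(e):=b_i$ for every $e\in Q_i$
\STATE $W_{i+1}:=W_i\setminus Q_i$, $i:=i+1$
\ENDWHILE
\STATE call $e$ \emph{late} if $b(e)>\sqrt{\gamma n}\,f(e)$, and \emph{punctual} otherwise
\STATE for each $i$, make the punctual types of $Q_i$ (if any) a part of cost $c_i$
\STATE for each late $e$, make $\{e\}$ a part of cost $f(e)$
\end{algorithmic}
\end{algorithm}

We call $b(e)$ the \emph{covering time} of $e$. The analysis rests on the following inequality.

\begin{lemma}\label{lem:times}
For every $S\subseteq U$, we have $\sum_{e\in S}b(e)\le\gamma n f(S)$.
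\end{lemma}

\begin{proof}
For each $i$, the oracle guarantee for $X=S\cap W_i$ and monotonicity give
\[
c_i\,|S\cap W_i|\le\gamma f(S\cap W_i)\,|Q_i|\le\gamma f(S)\,|Q_i| .
\]
This is also true when $S\cap W_i$ is empty. Since $b(e)=\sum_{i:\,e\in W_i}c_i$, the left-hand sides sum over $i$ to $\sum_{e\in S}b(e)$. The sets $Q_i$ partition $U$, so the right-hand sides sum to $\gamma nf(S)$.
\end{proof}

\begin{theorem}\label{thm:greedy}
Algorithm~\ref{alg:greedy} makes at most $n$ oracle calls and returns a disjoint function that $2\sqrt{\gamma n}$-approximates $f$.
\end{theorem}

\begin{proof}
Each call removes at least one type. The cost of each part is at least its $f$-value, so $g\ge f$. Now fix $S\subseteq U$.

If $S$ contains a punctual type, let $e$ be one with the largest covering time, and let $e\in Q_i$. Every part of punctual types that meets $S$ comes from one of $Q_1,\dots,Q_i$. These parts therefore cost at most
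\[
b_i=b(e)\le\sqrt{\gamma n}\,f(e)\le\sqrt{\gamma n}\,f(S).
\]
The other parts that meet $S$ are its late types. By Lemma~\ref{lem:times}, they cost
\[
\sum_{e\in S,\ e\text{ late}}f(e)\le\frac1{\sqrt{\gamma n}}\sum_{e\in S}b(e)\le\sqrt{\gamma n}\,f(S).
\]
Adding the two bounds gives $g(S)\le2\sqrt{\gamma n}\,f(S)$.
\end{proof}

Exhaustive search is a $1$-density oracle. Theorem~\ref{thm:greedy} and Lemma~\ref{lem:reduction} with $r=0$ thus prove Theorem~\ref{thm:disjoint}.

\subsection{Efficient Implementations}

\begin{proof}[Proof of Theorems~\ref{thm:usc} and~\ref{thm:efficient}]
With $r=0$, the online algorithm needs only the parts and their costs. The values $f(e)$ are easy to compute in all three cases. So it suffices to implement a $1$-density oracle.

\emph{(a) Set cover.} Among the sets $C$ that meet $W$, choose one minimizing $\operatorname{cost}(C)/|C\cap W|$, and let $\rho$ be the minimum. Return $Q=C\cap W$ and $c=\operatorname{cost}(C)$. If $C'_1,\dots,C'_t$ is an optimal cover of $X\subseteq W$, then
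\[
f(X)=\sum_l\operatorname{cost}(C'_l)\ge\rho\sum_l|C'_l\cap W|\ge\rho|X|,
\]
as required. To obtain a USC assignment, map each punctual element of $Q_i$ to the set chosen in round $i$, and map each late element to a cheapest set containing it. The sets assigned to any $X$ cost at most $g(X)\le2\sqrt n\,f(X)$, which proves Theorem~\ref{thm:usc}. The online algorithm uses the same sets to serve its parts.

\emph{(b) Submodular functions.} A submodular function given by a value oracle can be minimized in strongly polynomial time~\cite{IFF01,Sch00}. We use this in Dinkelbach's iteration~\cite{Din67}. Start with $X_0=W$. Given $X_t$, let $\rho_t=f(X_t)/|X_t|$, and let $X_{t+1}$ minimize $f(X)-\rho_t|X|$ over $X\subseteq W$. If the minimum is zero, return $X_t$ and $f(X_t)$, which is a valid answer. Otherwise the minimum is negative, so $X_{t+1}\ne\emptyset$ and $\rho_{t+1}<\rho_t$. In that case, for $t\ge1$,
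\begin{align*}
f(X_t)-\rho_{t-1}|X_t|&\le f(X_{t+1})-\rho_{t-1}|X_{t+1}|,\\
f(X_{t+1})-\rho_t|X_{t+1}|&<f(X_t)-\rho_t|X_t| .
\end{align*}
Adding these and dividing by $\rho_{t-1}-\rho_t>0$ gives $|X_{t+1}|<|X_t|$. Hence at most $n+1$ minimizations are needed. In MLA, $f(S)$ is the total cost of the union of the paths from $S$ to the root of a tree. This is a weighted coverage function, and so it is submodular.

\emph{(c) Weighted symmetric functions.} Among the subsets of $W$ of a given size, the one consisting of the lightest types is a cheapest. It suffices to compare these $|W|$ candidates.
\end{proof}

\section{The Leading Constant}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We construct a partition that is nearly optimal on small sets, and then blocks that reduce every set to a small one.

\subsection{Notation and Algorithm Overview}

Let $(P_1,\dots,P_k)$ be an ordered partition of $U$ into non-empty parts, and let $g$ be its disjoint function with costs $c_i=f(P_i)>0$. We place the parts one after another on a line. Part $P_i$ occupies the interval $[b_{i-1},b_i]$, where $b_0=0$ and $b_i=c_1+\dots+c_i$. Its midpoint is $m_i=(b_{i-1}+b_i)/2$, and its \emph{price} is
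\[
p_i=c_i(2b_{i-1}+c_i)=2c_im_i .
\]
Note that the price increases with both the cost and the starting point of the part. We set $p(e)=p_i$ for $e\in P_i$. Prices are useful because they control $g^2$.

\begin{proposition}\label{prop:square}
For every $S\subseteq U$, we have $g(S)^2\le\sum_{e\in S}p(e)$.
\end{proposition}

\begin{proof}
Let $I$ be the set of indices of the parts that meet $S$. Then
\[
g(S)^2=\sum_{i\in I}c_i\Big(c_i+2\sum_{j\in I,\,j<i}c_j\Big)\le\sum_{i\in I}p_i\le\sum_{e\in S}p(e).\qedhere
\]
\end{proof}

Our aim is therefore to make the total price of $S$ at most about $2nf(S)^2$. For the rest of the section, we fix an ordered partition that minimizes
\[
\Phi=\sum_{e\in U}\ln p(e)
\]
among the finitely many ordered partitions of $U$. If $S$ had a large total price, we could gather its expensive types into a new part. This would lower their prices and raise the prices of the parts behind the new one. We compare the two effects at each possible position, and then integrate over positions.

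\subsection{Analysis of the Partition}

Fix a non-empty set $S\subseteq U$ and let $\lambda=f(S)$. Write $\ln^+y=\max\{0,\ln y\}$, and for $x\ge0$ define
\[
G(x)=\sum_{e\in S}\ln^+\frac{p(e)}{\lambda(2x+\lambda)} .
\]

\begin{lemma}\label{lem:exchange}
For every $j\in\{0,\dots,k\}$, we have $G(b_j)\le\lambda\sum_{i>j}|P_i|/m_i$.
\end{lemma}

\begin{proof}
Let $T=\{e\in S:p(e)>\lambda(2b_j+\lambda)\}$. If $T$ is empty, then $G(b_j)=0$ and the claim holds. Otherwise consider the ordered partition
\[
(P_1\setminus T,\ \dots,\ P_j\setminus T,\ T,\ P_{j+1}\setminus T,\ \dots,\ P_k\setminus T),
\]
with empty sets omitted. By monotonicity, $f(P_i\setminus T)\le c_i$ and $f(T)\le\lambda$. The new prices are bounded as follows.
\begin{itemize}
\item For $i\le j$, the part $P_i\setminus T$ starts no later than $b_{i-1}$. Its price is at most $p_i$.
\item The part $T$ starts no later than $b_j$. Its price is at most $\lambda(2b_j+\lambda)$, so its types together lower $\Phi$ by at least $G(b_j)$.
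\item For $i>j$, the part $P_i\setminus T$ starts no later than $b_{i-1}+\lambda$. Its price is at most $p_i+2\lambda c_i=p_i(1+\lambda/m_i)$, so each of its types raises $\Phi$ by at most $\lambda/m_i$.
\end{itemize}
Hence $\Phi$ changes by at most $-G(b_j)+\lambda\sum_{i>j}|P_i|/m_i$. By minimality, this quantity is non-negative.
\end{proof}

Define $\phi(u)=u-1-\ln u$ for $u\ge1$, and $\phi(u)=0$ for $0<u<1$. This function is non-negative.

\begin{lemma}\label{lem:integral}
We have $\sum_{e\in S}\phi\big(p(e)/\lambda^2\big)\le2n$.
\end{lemma}

\begin{proof}
Each summand of $G$ is the maximum of zero and a convex decreasing function of $x$. So $G$ is convex, non-negative and non-increasing. Lemma~\ref{lem:exchange} with $j=k$ shows that $G$ vanishes on $[b_k,\infty)$. On each interval $[b_{j-1},b_j]$, convexity bounds the integral of $G$ by the area of the trapezoid. Applying Lemma~\ref{lem:exchange} at both endpoints, we get
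\begin{align*}
\int_0^\infty G(x)\,dx
&\le\sum_{j=1}^k\frac{c_j}{2}\big(G(b_{j-1})+G(b_j)\big)
\le\lambda\sum_{j=1}^k\frac{c_j}{2}\bigg(\sum_{i\ge j}\frac{|P_i|}{m_i}+\sum_{i>j}\frac{|P_i|}{m_i}\bigg)\\
&=\lambda\sum_{i=1}^k\frac{|P_i|}{m_i}\bigg(\frac{c_i}2+\sum_{j<i}c_j\bigg)
=\lambda\sum_{i=1}^k|P_i|=\lambda n .
\end{align*}

We now evaluate the integral one summand at a time. Let $e\in S$ and $u=p(e)/\lambda^2$. If $u\le1$, the summand of $e$ is identically zero. Otherwise, the substitution $v=1+2x/\lambda$ gives
\[
\int_0^\infty\ln^+\frac{p(e)}{\lambda(2x+\lambda)}\,dx=\frac\lambda2\int_1^u\ln\frac uv\,dv=\frac\lambda2\,(u-1-\ln u).
\]
Thus $\frac\lambda2\sum_{e\in S}\phi(p(e)/\lambda^2)\le\lambda n$.
\end{proof}

\begin{theorem}\label{thm:small}
The disjoint function of an ordered partition minimizing $\Phi$ satisfies, for every $S\subseteq U$,
\[
g(S)\le\sqrt{2n+|S|\ln(17n)}\cdot f(S).
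\]
\end{theorem}

\begin{proof}
We may assume $S\neq\emptyset$. Let $u_e=p(e)/\lambda^2$ for $e\in S$. For $u\geq1$, the inequality $\ln(u/2)\le u/2-1$ gives $\phi(u)\ge u/2-\ln2$. Lemma~\ref{lem:integral} implies $\phi(u_e)\le2n$, and so $u_e\le4n+2\ln2\le6n$. Consequently,
\[
u_e\le\phi(u_e)+1+\ln^+u_e\le\phi(u_e)+1+\ln(6n)\le\phi(u_e)+\ln(17n).
\]
Summing over $S$ and using Proposition~\ref{prop:square} and Lemma~\ref{lem:integral}, we obtain
\[
\frac{g(S)^2}{\lambda^2}\le\sum_{e\in S}u_e\le2n+|S|\ln(17n).\qedhere
\]
\end{proof}

\subsection{Applying the Reduction Lemma}

Let $s\in\{1,\dots,n\}$ and $r=\lfloor n/s\rfloor$. For $j=1,\dots,r$, let $B_j$ be a set of minimum $f$-value among the subsets of $U\setminus(B_1\cup\dots\cup B_{j-1})$ of size exactly $s$. Define $H(S)$ from these blocks as in Lemma~\ref{lem:reduction}.

\begin{proposition}\label{prop:blocks}
For every $S\subseteq U$, we have $|S\setminus H(S)|<s$.
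\end{proposition}

\begin{proof}
If every block has $f(B_j)\le f(S)$, then only $n-rs<s$ types lie outside $H(S)$. Otherwise, let $j$ be the first index with $f(B_j)>f(S)$. Suppose that $S\setminus H(S)$ has a subset $X$ of size $s$. Then $X$ is disjoint from $B_1,\dots,B_{j-1}$ and $f(X)\le f(S)<f(B_j)$. This contradicts the choice of $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $L=\ln(17n)$ and $s=\lceil n^{5/6}L^{-2/3}\rceil$, so that $1\le s\le n$. Set $\alpha=\sqrt{2n+sL}$. By Theorem~\ref{thm:small}, Proposition~\ref{prop:blocks} and monotonicity,
\[
g(S\setminus H(S))\le\alpha f(S\setminus H(S))\le\alpha f(S)\qquad\text{for every }S\subseteq U.
\]
Lemma~\ref{lem:reduction} now gives an algorithm with competitive ratio $1+\alpha+2\sqrt{\alpha r}+r$. Our choice of $s$ yields
\[
\alpha\le\sqrt{2n}+\frac{sL}{2\sqrt{2n}}=\sqrt{2n}+O\big((nL)^{1/3}\big)
\qquad\text{and}\qquad r\le n^{1/6}L^{2/3}.
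\]
In particular $\alpha=O(\sqrt n)$, so $\sqrt{\alpha r}$ and $r$ are both $O((nL)^{1/3})$. The ratio is therefore $\sqrt{2n}+O((n\log n)^{1/3})$.
\end{proof}

\section{Tight Instances}\label{sec:lower}

Let $k$ be the largest integer with $k(k+1)/2\le n$. Then $(k+3/2)^2>(k+1)(k+2)>2n$, so $k>\sqrt{2n}-3/2$. Partition $U$ into \emph{rows} $R_1,\dots,R_k$ with $|R_j|\ge j$, and define
\[
f(S)=\max_{1\le j\le k}|S\cap R_j| .
\]
This function is monotone and subadditive. It has $f(R_j)\ge j$, while any non-empty set with at most one type per row costs $1$. The next two propositions prove Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:online-lb}
Every deterministic non-clairvoyant algorithm for $f$ has competitive ratio at least $k$.
\end{proposition}

\begin{proof}
The input consists of $N$ consecutive phases starting at time $0$. Each phase has $k$ steps, and each step is a half-open interval of length one. At the start of a phase, one request of every type arrives.

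At the start of step $j$, the adversary looks for a request of the current phase that has its type in $R_j$ and was not served before this moment. If there is one, the adversary picks one and declares it \emph{urgent}, and its delay grows at rate $1$ from then on. Requests that never become urgent have zero delay until time $Nk$, after which their delay grows at rate $1$. The algorithm is deterministic and sees only past delay, so this procedure defines a fixed instance.

We show by induction on $j$ that the algorithm pays at least $j$ during the first $j$ steps of each phase. The case $j=0$ is trivial. If no request becomes urgent in step $j$, then the services made earlier in this phase cover $R_j$. By monotonicity and subadditivity, they cost at least $f(R_j)\ge j$. If a request does become urgent, then during step $j$ the algorithm either serves it, at cost at least $1$, or accrues one unit of delay on it. This adds at least $1$ to the cost of the first $j-1$ steps. Hence $\ALG\ge Nk$.

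An offline solution can serve, at the start of each phase, exactly the requests that will become urgent in that phase. There is at most one per row, so this costs at most $1$. It serves all other requests at time $Nk$, at cost at most $n$, and it incurs no delay. Thus $\ALG/\OPT\ge Nk/(N+n)$, which tends to $k$ as $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:static-lb}
For every disjoint function $g\ge f$, there is a set $S$ with $f(S)=1$ and $g(S)\ge k$.
\end{proposition}

\begin{proof}
Every non-empty part $P$ has cost $g(P)\ge f(P)\ge1$. Starting from $S_0=\emptyset$, we build sets $S_j\subseteq R_1\cup\dots\cup R_j$ that have at most one type per row and satisfy $g(S_j)\ge j$. If $g(S_{j-1})\ge j$, let $S_j=S_{j-1}$. Otherwise $g(R_j)\ge f(R_j)\ge j>g(S_{j-1})$, so some part meets $R_j$ but not $S_{j-1}$. Form $S_j$ by adding a type of $R_j$ from this part, which increases $g$ by at least $1$. The set $S=S_k$ has the required properties.
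\end{proof}

The function $f$ is also the optimal cover cost in the system of unit-cost sets with at most one element per row. Proposition~\ref{prop:static-lb} therefore gives the same lower bound $k$ on the stretch of USC.

\end{document}
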